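\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\gev}{\,{\rm GeV}}
\newcommand{\tev}{\,{\rm TeV}}
\newcommand{\kpc}{\,{\rm kpc}}
\newcommand{\mug}{\,\mu{\rm G}}
\newcommand{\inten}{\,{\rm GeV\,cm^{-2}\,s^{-1}\,sr^{-1}}}

\title{\bf Magnetically triggered decay of WIMP dark matter\\
for the AMS-02 positron excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decaying dark matter (DM) explains the AMS-02 positron excess with a lifetime of
$10^{26}$--$10^{27}$~s, but the isotropic gamma-ray background requires about
$10^{28}$~s or more. We propose a thermally produced WIMP which decays
appreciably only where the magnetic field is as strong as in the Galactic disk.
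A flavor symmetry makes it almost degenerate with an unstable partner, and a
one-loop-sized magnetic moment makes the two levels cross at $B\approx 6\mug$.
We derive the decay rates in a turbulent field and in vacuum. For a mass of
4~TeV, the positron flux agrees with the AMS-02 source term to about 7\% between
100 and 800~GeV, and the relic density, nucleosynthesis and direct search
constraints are satisfied. With estimates of the cosmic magnetic fields, the
halo and extragalactic gamma rays are about a hundred times weaker than for
ordinary decay, corresponding to a lifetime of $4\times10^{28}$~s. The emission
from the disk remains. By a sum rule, we show that no plane-parallel source of
the same positron flux can lower its power by more than a factor of 2.2.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The cosmic positron excess seen by PAMELA \cite{PAMELA} has been measured by
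AMS-02 up to 1~TeV \cite{AMS}. The data call for a primary source whose spectrum
is cut off near 800~GeV. Pulsars are one candidate, and leptonic decay of
TeV-scale dark matter (DM) is another. A decaying DM model now has to explain

{\bf (1)} why the decay into leptons is as slow as
$10^{-27}$--$10^{-26}~{\rm s}^{-1}$,

{\bf (2)} where the relic density comes from, and

{\bf (3)} why the accompanying gamma rays are not seen.

\noindent
Choi, Kyae and Shin answered {\bf (1)} and {\bf (2)} together \cite{CKS}. Their
DM is a weakly interacting massive particle (WIMP) charged under a new symmetry.
Couplings which respect the symmetry thermalize it, and tiny couplings which
break the symmetry let it decay. However, such a particle decays at the same
rate everywhere. The isotropic gamma-ray background (IGRB) measured later by
Fermi-LAT \cite{IGRB} disfavors this whole class of models \cite{Ando,BH}.

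One way to address {\bf (3)} is to keep the decaying component in a dark disk
\cite{Disk}, which requires that such a disk has formed. Another way is to let
DM decay into long-lived millicharged particles, which the Galactic magnetic
field traps \cite{FR}. This removes the gamma rays from our halo, but leaves the
extragalactic ones.

In this paper, we keep the ordinary halo and the thermal origin of DM, and make
{\it the decay rate itself depend on the magnetic field}. The DM particle
$\chi_1$ has an unstable partner $\chi_2$ with the opposite magnetic moment. A
symmetry keeps their mass difference so small that the Zeeman shift in a field
of a few $\mu$G cancels it. Then $\chi_1$ converts resonantly into $\chi_2$ in
the Galactic disk, where the observed positrons are born. It is almost stable in
the halo and in intergalactic space, where most of the unwanted gamma rays would
be born. Both isotropic components are thus suppressed, without a dark disk or a
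change in cosmic-ray propagation.

The ingredients have precedents. Quenching of a metastable state near a Zeeman
crossing is familiar from hydrogen \cite{Lamb}, and resonant spin-flavor
conversion from neutrinos \cite{RSFP}. Voloshin used a non-Abelian symmetry to
separate a magnetic moment from a mass \cite{Voloshin}. The breakup of bound
dark monopoles by the Galactic field was studied in Ref.~\cite{Monopole}. The
advantage of a disk-shaped positron source was pointed out in Ref.~\cite{Disk}.
To our knowledge, a Zeeman resonance has not been used before to control DM
decay.

Section~\ref{sec:status} summarizes the data and the gamma-ray problem. The
model is defined in section~\ref{sec:model}, and its thermal history is given in
section~\ref{sec:relic}. We derive the decay rates in section~\ref{sec:decay},
and the positron and gamma-ray fluxes in section~\ref{sec:flux}. We conclude in
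section~\ref{sec:conclusion}.

\section{Cosmic positrons and isotropic gamma rays}
\label{sec:status}

AMS-02 describes its positron flux by a diffuse term plus a source term
\cite{AMS},
\dis{\label{AMSfit}
\Phi_{\rm src}(E)=C_s\,\frac{E^2}{\hat E^2}
\left(\frac{\hat E}{60\gev}\right)^{-2.58}e^{-\hat E/E_s},
\qquad \hat E=E+1.1\gev ,
}
with $C_s=6.80\times10^{-5}~({\rm m^2\,sr\,s\,GeV})^{-1}$ and
$1/E_s=1.23\pm0.34\tev^{-1}$. The IGRB is fitted by
$E^2dI/dE\approx4.5\times10^{-7}(E/{\rm GeV})^{-0.32}e^{-E/279\gev}\inten$
\cite{IGRB}. Its energy flux above 1~GeV is therefore
$I_{\rm IGRB}\approx1.1\times10^{-6}\inten$.

The $e^\pm$ from DM decay lose their energy by inverse Compton scattering and
synchrotron radiation. Let ${\cal P}_\odot$ be the $e^\pm$ power per unit volume
near the Sun. If all of it goes into gamma rays, the energy flux from the halo
and from the rest of the universe, seen toward a Galactic pole, is
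\dis{\label{Iiso}
I_{\rm iso}=\frac{{\cal P}_\odot}{4\pi}
\left(\epsilon_h D_h+\epsilon_{\rm EG}D_{\rm EG}\right).
}
Here $\epsilon_h$ and $\epsilon_{\rm EG}$ are the mass-weighted decay rates in
the two regions, divided by the local rate. The column lengths are
\dis{\label{columns}
D_h=\int_0^\infty\!dz\,\frac{\rho}{\rho_\odot}\approx13.5\kpc,\qquad
D_{\rm EG}=\frac{\bar\rho}{\rho_\odot}\int\!\frac{c\,dt}{1+z_r}\approx7.4\kpc ,
}
where $z$ is the height above the disk and $z_r$ is the redshift. We use the NFW
halo of Ref.~\cite{BH}, with scale radius 20~kpc, $R_\odot=8.25\kpc$ and
$\rho_\odot=0.4\gev/{\rm cm}^3$. The mean DM density is
$\bar\rho=1.26\times10^{-6}\gev/{\rm cm}^3$, and the time integral is
$0.53\,c/H_0$.

For ordinary decay, $\epsilon_h=\epsilon_{\rm EG}=1$. The $\mu^+\mu^-$ channel
has ${\cal P}_\odot=0.35\rho_\odot/\tau$, and $\tau=10^{27}$~s already gives
$I_{\rm iso}\approx7\times10^{-7}\inten$. Since known sources account for most
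of the IGRB, this is too large. Blanco and Hooper obtained limits which are
generally in the range
\dis{\label{BHlimit}
\tau\gtrsim(1-5)\times10^{28}~{\rm s},
}
depending on the mass and the channel \cite{BH}.

The gap is hard to close. By \eq{columns}, removing the halo term alone, as in
Ref.~\cite{FR}, gains a factor of about three. Slow diffusion in the disk,
together with a secondary flux rescaled by 1.9, allows
$\tau\approx1.6\times10^{27}$~s for $\mu^+\mu^-$ \cite{Lv}. This passes the IGRB
bound adopted there, but it is still well below the range in \eq{BHlimit}. Our
aim is to make both $\epsilon_h$ and $\epsilon_{\rm EG}$ small.

\section{Degenerate fermions with magnetic moments}
\label{sec:model}

We add to the standard model (SM) the gauge singlets in Table~\ref{tab:fields}.
With $\chi=(\chi_1,\chi_2)^T$, the relevant Lagrangian is
${\cal L}_0+{\cal L}_1$, where
\dis{\label{Lag}
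{\cal L}_0&=\bar\chi\left(i\slashed\partial-m-gS-igA\gamma_5\right)\chi
-\frac{\mu_\chi}{2}\,\bar\chi\,T\sigma^{\mu\nu}\chi\,F_{\mu\nu},
\qquad
T=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\\
{\cal L}_1&=-\delta\,\bar\chi_2\chi_2
-\left[\bar\chi_2\left(y\,a\psi+y_1\phi\psi+y_2\phi\psi'\right)+{\rm h.c.}\right].
}
The scalar $\phi$ decays promptly to $\mu^+\mu^-$ through a coupling
$\kappa\phi\bar\mu\mu$ with $\kappa\sim10^{-8}$. The particles $a$, $\psi$ and
$\psi'$ are invisible. We impose CP on the dark sector, so there is no electric
dipole moment.

\eq{Lag} is an effective theory, in which $F_{\mu\nu}$ comes from the
hypercharge field strength. We will take $\mu_\chi=2\times10^{-7}\gev^{-1}$.
This is the size $e/(16\pi^2\Lambda)$ expected from a loop of charged particles
with mass $\Lambda\sim10\tev$.

\begin{table}[!h]
\begin{center}
\begin{tabular}{c|cccc|ccc}
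 & \multicolumn{4}{c|}{Dirac fermions} & \multicolumn{3}{c}{Real scalars}\\
Fields & $\chi_1$ & $\chi_2$ & $\psi$ & $\psi'$ & $S,A$ & $\phi$ & $a$\\ \hline
U(1)$_D$ & 1 & 1 & 1 & 1 & 0 & 0 & 0\\
U(1)$_1$ & 1 & 0 & 0 & 0 & 0 & 0 & 0\\
Mass & $m$ & $m+\Delta$ & $\approx0$ & $m'$ & $\sim1\tev$ & $\sim1\gev$ & $\approx0$
\end{tabular}
\end{center}
\caption{The dark sector. U(1)$_D$ is exact, and U(1)$_1$ is broken only by
$\mu_\chi\sin\theta$.}
\label{tab:fields}
\end{table}

\noindent\underline{\bf Stability:}~
for $\mu_\chi\sin\theta=0$, U(1)$_1$ is exact and $\chi_1$ is stable. Every
decay amplitude of $\chi_1$ therefore contains this factor, and a small $\theta$
is technically natural.

\medskip
\noindent\underline{\bf Degeneracy:}~
let us switch off ${\cal L}_1$, and denote by $\chi_\pm$ the eigenstates of $T$
with eigenvalues $\pm1$. Under $\chi_-\to\chi_-^c$, the tensor bilinear changes
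sign, while the kinetic, scalar and pseudoscalar bilinears do not. Hence
$\chi_+$ and $\chi_-^c$ have identical interactions, and form a doublet of a
global U(2). No SM field transforms under this U(2), so the SM interactions
cannot break it. It forbids mixing between $\chi_+$ and $\chi_-$, and gives
$\chi_+$ and $\chi_-^c$ the same mass. By CPT, $\chi_-$ has that mass too. Thus
{\it the mass matrix is proportional to the identity to all orders in $g$,
$\mu_\chi$ and the SM couplings}.

The splitting $\Delta$ and the width $\Gamma_2$ of $\chi_2$ come only from
${\cal L}_1$. For $y\gg y_{1,2}$, the $a\psi$ loop gives the self-energy
$\Sigma=-(y^2\slashed p/32\pi^2)\{\log[\Lambda^2/(-p^2-i0)]+2\}$, and so
\dis{\label{split}
\Gamma_2=\frac{y^2m}{16\pi},\qquad
\Delta=\delta-\frac{\Gamma_2}{2\pi}\left(\log\frac{\Lambda^2}{m^2}+2\right).
}
The correction is about $0.6\,\Gamma_2$ for $\Lambda=10\tev$ and $m=4\tev$, and
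it grows only logarithmically. The choice $\Delta=10\,\Gamma_2$ therefore needs
no cancellation, however small $\Gamma_2$ is. We assume that physics above
$\Lambda$, including gravity, respects U(1)$_D$ and adds no other breaking of
U(2) or U(1)$_1$.

The two visible channels, $\chi_2\to\psi\phi$ and $\psi'\phi$, have the
branching ratios and $\phi$ energies
\dis{
f_1&=\frac{y_1^2}{y^2},\qquad E_1=\frac m2,\\
f_2&=\frac{y_2^2}{y^2}\left(1+\frac{m'}{m}\right)^2\left(1-\frac{m'^2}{m^2}\right),
\qquad E_2=\frac{m^2-m'^2}{2m}.
}
The second channel serves only to broaden the positron spectrum. Our benchmark is
\dis{\label{bench}
&m=4\tev,\quad m'=\tfrac{\sqrt3}{2}m,\quad
\mu_\chi=2\times10^{-7}\gev^{-1},\quad \theta=1.4\times10^{-7},\\
&\Delta=10\,\Gamma_2=7.1\times10^{-8}~{\rm s}^{-1},\qquad
f_2=2f_1=1.6\times10^{-5}.
}
It corresponds to $y=7.7\times10^{-18}$, $E_1=2\tev$ and $E_2=500\gev$.

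The moment is allowed by direct searches. The leading recoil cross section is
$d\sigma/dE_R\approx\alpha\mu_\chi^2Z^2F_N^2/E_R$, where $F_N$ is the nuclear
form factor \cite{Dipole}. For xenon above 5~keV,
$\int F_N^2\,dE_R/E_R\approx1$, and so $\sigma\approx3\times10^{-40}~{\rm cm}^2$.
This gives about 0.15 events per tonne-year, or less than one event in the 4.2
tonne-year exposure of LZ \cite{LZ}.

\section{Thermal production of dark matter}
\label{sec:relic}

The scalars $S$ and $A$ are kept in equilibrium by a small Higgs mixing and a
small pseudoscalar coupling to quarks, respectively. These couplings respect the
U(2). The freeze-out is then that of a secluded WIMP \cite{Secluded}, and
${\cal L}_1$ is far too weak to affect it or to thermalize $a$, $\psi$ and
$\psi'$.

\medskip
\noindent\underline{\bf Freeze-out:}~
the $s$-wave process is $\chi_i\bar\chi_i\to SA$. At threshold and for
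$m_{S,A}^2\ll m^2$, the $t$- and $u$-channel propagators both have the
denominator $-2m^2$. The two diagrams add up to
$|{\cal M}|=g^2|\bar v\gamma_5u|/m$. Since $\sum|\bar v\gamma_5u|^2=8m^2$, the
spin average of $|{\cal M}|^2$ is $2g^4$, and
\dis{
\langle\sigma v\rangle\approx\frac{g^4}{16\pi m^2}
\approx4.1\times10^{-26}~{\rm cm^3\,s^{-1}}
\left[\frac{g}{1.3}\right]^4\left[\frac{4\tev}{m}\right]^2 .
}
A Dirac fermion has $\Omega h^2\approx0.12$ for
$\langle\sigma v\rangle\approx4\times10^{-26}~{\rm cm^3\,s^{-1}}$, twice the
value for a self-conjugate particle \cite{Steigman}. Thus $\chi_1$ makes up all
of the DM for $g\approx1.3$. Because $g$ enters with the fourth power, $p$-wave
and Sommerfeld corrections shift this value only mildly. Annihilation through
the moment, of order $\alpha\mu_\chi^2$, is negligible.

\medskip
\noindent\underline{\bf Decay of the relic $\chi_2$:}~
by symmetry, $\chi_2$ freezes out with the same abundance as $\chi_1$. It decays
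at $t\sim1/\Gamma_2=1.4\times10^8$~s, when the temperature is $T_2\approx97$~eV.
Before the decay, $\rho_{\chi_2}/\rho_\gamma=1.14~{\rm eV}/T\propto\sqrt t$.
Averaging over the decay time gives a factor $\sqrt\pi/2$, and one neutrino
species carries $0.227\rho_\gamma$. The invisible products therefore contribute
\dis{\label{Neff}
\Delta N_{\rm eff}\approx\frac{\sqrt\pi}{2}\,\frac{1.14~{\rm eV}}{0.227\,T_2}
\approx0.05\left[\frac{7.1\times10^{-9}~{\rm s}^{-1}}{\Gamma_2}\right]^{1/2},
}
which is consistent with $N_{\rm eff}=2.99\pm0.17$ \cite{Planck}.

The $e^\pm$ carry 35\% of the energy of each $\phi$. The DM mass per unit
entropy is $4.4\times10^{-10}\gev$, so the electromagnetic energy released per
unit entropy is
\dis{
0.35\,\frac{f_1E_1+f_2E_2}{m}\times4.4\times10^{-10}\gev
\approx9\times10^{-16}\gev .
}
Photodissociation of the light elements limits this quantity to about
$10^{-14}\gev$ at such lifetimes \cite{BBN}. This is why we take the visible
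branching ratios to be small.

\section{Decay of dark matter}
\label{sec:decay}

\noindent\underline{\bf In a constant field:}~
consider a non-relativistic particle with spin $\sigma/2=\pm1/2$ along a field of
strength $B$. To first order in $\theta$, its Hamiltonian in the
$(\chi_1,\chi_2)$ basis is
\dis{\label{Ham}
H=m+\begin{pmatrix}
-\sigma\mu_\chi B&-\sigma\theta\mu_\chi B\\
-\sigma\theta\mu_\chi B&\sigma\mu_\chi B+\Delta-i\Gamma_2/2
\end{pmatrix}.
}
For antiparticles, $\sigma\to-\sigma$. Gravity and $S$ exchange shift both levels
equally. For $\sigma=-1$, the levels cross at
\dis{\label{Br}
B_r=\frac{\Delta}{2\mu_\chi}\approx6\mug
\left[\frac{\Delta}{7.1\times10^{-8}~{\rm s}^{-1}}\right]
\left[\frac{2\times10^{-7}\gev^{-1}}{\mu_\chi}\right],
}
where we used $1\mug=1.95\times10^{-8}~{\rm eV}^2$.

Even at the crossing, the mixing is only $\theta\Delta/\Gamma_2\sim10^{-6}$.
Second-order perturbation theory thus applies, and the width of the long-lived
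state is $-2\,{\rm Im}\,[H_{12}^2/(H_{11}-H_{22})]$. Averaging over the spin,
\dis{\label{GammaB}
\Gamma_1(B)=\frac12\sum_{\sigma=\pm1}
\frac{\theta^2\mu_\chi^2B^2\,\Gamma_2}{(\Delta+2\sigma\mu_\chi B)^2+\Gamma_2^2/4}.
}
The final states and branching ratios are those of $\chi_2$. With $\beta=B/B_r$,
we find away from the resonance
\dis{\label{tails}
\Gamma_1\le\frac{\theta^2\Gamma_2}{4}\,\frac{\beta^2(1+\beta^2)}{(1-\beta^2)^2}
\quad(\beta<1),\qquad\quad
\Gamma_1\to\frac{\theta^2\Gamma_2}{4}\quad(\beta\gg1).
}
The rate vanishes in weak fields and saturates in strong fields. In particular,
it is not enhanced in stars or at the Galactic center.

\medskip
\noindent\underline{\bf In a turbulent field:}~
in the time $1/\Gamma_2$, a halo particle travels about $10^{-3}$~pc, far less
than the coherence length of the Galactic field (tens of pc). We can therefore
average \eq{GammaB} over the local distribution $p(B)$ of the field strength. For
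$\Gamma_2\ll\Delta$, the resonant Lorentzian becomes
$2\pi\delta(\Delta-2\mu_\chi B)$, and
\dis{\label{Gavg}
\langle\Gamma_1\rangle=\frac\pi4\,\theta^2\Delta\;B_r\,p(B_r),
}
up to terms of order $\theta^2\Gamma_2$.

The same result holds if small eddies sweep the particle quickly through the
resonance. Write the detuning near a crossing as $\dot\omega t$, with
$|\dot\omega|=2\mu_\chi|\dot B|$, and let $V=\theta\Delta/2$. To order $V^2$, the
$\chi_1$ amplitude changes by
\dis{
-V^2\int_{-\infty}^{\infty}\!dt\int_0^\infty\!dt'\,
e^{-\Gamma_2t'/2-i\dot\omega(tt'-t'^2/2)}=-\frac{\pi V^2}{|\dot\omega|},
}
since the $t$ integral gives $2\pi\delta(\dot\omega t')$. The loss per crossing
is thus $2\pi V^2/|\dot\omega|$ for any $\Gamma_2$, as is known for Landau--Zener
transitions to a decaying level \cite{Akulin}. Crossings occur at the rate
$|\dot B|\,p(B_r,\dot B)\,d\dot B$, where $p(B,\dot B)$ is the joint
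distribution. The factor $|\dot B|$ cancels in the product. Integrating over
$\dot B$ and including $1/2$ for the spin, we recover \eq{Gavg}.

For an isotropic Gaussian field, $w=B/B_{\rm rms}$ has the distribution
$\hat p(w)=\sqrt{54/\pi}\,w^2e^{-3w^2/2}$. We adopt the standard profile
\cite{Strong}
\dis{\label{Bprofile}
B_{\rm rms}=6\mug\times e^{-(R-R_\odot)/10\kpc}\,e^{-|z|/z_B},\qquad z_B=2\kpc .
}
Near the Sun, $B_r\,p(B_r)=\hat p(1)=0.925$, and the rate is
\dis{\label{Gsun}
\Gamma_\odot=0.73\,\theta^2\Delta\approx1.0\times10^{-21}~{\rm s}^{-1}
\left[\frac{\theta}{1.4\times10^{-7}}\right]^2
\left[\frac{\Delta}{7.1\times10^{-8}~{\rm s}^{-1}}\right].
}
The visible part, $(f_1+f_2)\Gamma_\odot=2.4\times10^{-26}~{\rm s}^{-1}$, has the
size needed for the positrons. Less than $10^{-3}$ of the local DM has decayed
over the age of the Galaxy. Moreover, $w\hat p(w)$ is largest at $w=1$, so no
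Gaussian field gives a larger rate. The $e^\pm$ power per unit DM mass thus stays
below about $2\times10^{-27}~{\rm s}^{-1}$ even in a primordial field. This is
far under the limit of order $10^{-25}~{\rm s}^{-1}$ from the cosmic microwave
background \cite{CMB}.

The thickness of the decaying layer follows from \eq{Gavg}. Let
$w_r=B_r/B_{\rm rms}$. Then $B_r\,p(B_r)=w_r\hat p(w_r)$ and
$d|z|=z_B\,dw_r/w_r$. For {\it any} shape of $\hat p$, therefore,
\dis{\label{colsum}
\int_{-\infty}^\infty\!dz\,\langle\Gamma_1\rangle
=\frac\pi2\,\theta^2\Delta\,z_B\,P(R),
}
where $P(R)\le1$ is the probability that $B>B_r$ in the midplane. At the Sun,
$P=0.39$ and the integral is $\Gamma_\odot\times1.7\kpc$. The profile
$\langle\Gamma_1\rangle/\Gamma_\odot=w_r^3e^{-3(w_r^2-1)/2}$ equals 0.80 at
$|z|=0.5\kpc$ and 0.34 at $1\kpc$. We will represent it by
\dis{\label{Gauss}
\langle\Gamma_1\rangle\approx\Gamma_\odot\,e^{-z^2/h^2},\qquad h=1\kpc ,
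}
which gives 0.78 and 0.37 at these heights, and the same integral to 5\%.

\medskip
\noindent\underline{\bf In vacuum:}~
without an external field, the photon must be emitted,
$\chi_1(p)\to\gamma(q)\chi_2^*(Q)\to\gamma\,\psi(k)\,a$. Up to a phase,
\dis{
{\cal M}=y\theta\mu_\chi\,\bar u(k)\,\frac{\slashed Q+m}{Q^2-m^2}\,
\slashed q\,\slashed\varepsilon^*\,u(p).
}
The $\psi a$ phase space gives $\int d\Phi_2\,\slashed k=\slashed Q/16\pi$. The
polarization sum is
$\sum\slashed q\slashed\varepsilon^*(\slashed p+m)\slashed\varepsilon\slashed q
=4(p\cdot q)\slashed q$, and $p\cdot q=Q\cdot q=(m^2-Q^2)/2$. The pole then
cancels, leaving
$\int d\Phi_2\overline{|{\cal M}|^2}=y^2\theta^2\mu_\chi^2(Q^2+m^2)/8\pi$. Hence
\dis{\label{Gvac}
\Gamma_{\rm vac}&=\frac1{2m}\int_0^{m^2}\!\frac{dQ^2}{2\pi}\,
\frac{1-Q^2/m^2}{8\pi}\,\frac{y^2\theta^2\mu_\chi^2(Q^2+m^2)}{8\pi}\\
&=\frac{\theta^2\mu_\chi^2m^2}{24\pi^2}\,\Gamma_2
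\approx4\times10^{-31}~{\rm s}^{-1}.
}
Emission of a $Z$ boson adds a fraction $\tan^2\theta_W$. The lifetime in this
channel exceeds $10^{30}$~s, well above \eq{BHlimit}.

If the loop which generates $\mu_\chi$ violates parity, it also generates the
U(2)-invariant term $\zeta\,\bar\chi T\gamma^\mu\gamma_5i\partial_\mu\chi$, with
a loop factor $\zeta\lesssim10^{-2}$. Rescaling the chiral fields to remove it
gives $\chi_1$ a direct coupling of order $\zeta\theta y$. The resulting rate,
$\zeta^2\theta^2\Gamma_2\lesssim10^{-5}\,\Gamma_\odot$, is also negligible below.

\section{Positron and gamma-ray fluxes}
\label{sec:flux}

\noindent\underline{\bf Positrons:}~
each $\phi$ gives one positron. We neglect $m_\mu^2/m_\phi^2$. The muon energy is
then flat between 0 and $E_i$, and folding in the muon decay \cite{Cascade} gives
the distribution of $u=E/E_i$,
\dis{\label{Fu}
F(u)=\int_u^1\frac{dv}{v}\left(\frac53-3v^2+\frac43v^3\right)
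=-\frac53\log u-\frac{19}{18}+\frac32u^2-\frac49u^3 .
}
The number of positrons above $u=x$ is
$N(x)=1+\frac53x\log x-\frac{11}{18}x-\frac12x^3+\frac19x^4$.

Above 100~GeV, positrons reach us from within a few kpc, and we treat the disk as
plane-parallel. From here on, energies in formulas are in GeV. We take the loss
rate $b=b_0E^2$ with $b_0=10^{-16}~{\rm s}^{-1}$, and the diffusion coefficient
$K=K_0E^{1/2}$ with $K_0=0.036\kpc^2/{\rm Myr}$. This is the MED model of
Ref.~\cite{MED} without its spectral breaks. For a source $q(E,z)$, the steady
solution of $-K\partial_z^2n-\partial_E(bn)=q$ in the midplane is
\dis{\label{Green}
&b(E)\,n(E)=\int_E^\infty\!dE'\!\int\!dz\;q(E',z)\,
\frac{e^{-z^2/\lambda^2}}{\sqrt\pi\,\lambda},\\
&\lambda^2=4\int_E^{E'}\!\frac{K}{b}\,dE''
=\ell^2\left(E^{-1/2}-E'^{-1/2}\right),
}
with $\ell^2=8K_0/b_0=91\kpc^2$. For our source, escape at the halo boundary
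($|z|=4.7\kpc$) is negligible above 100~GeV. With \eq{Gauss}, the $z$ integral is
Gaussian, and the flux $\Phi=cn/4\pi$ is
\dis{\label{flux}
\Phi(E)=\frac{c\,\rho_\odot\Gamma_\odot}{4\pi\,m\,b(E)}\sum_{i=1,2}f_iJ_i(E),
\qquad
J_i(E)=\int_{E/E_i}^1\frac{F(u)\,du}{\sqrt{1+\lambda^2(E,uE_i)/h^2}} ,
}
with $J_i=0$ for $E>E_i$. For the benchmark,
$E^3\Phi=0.191\,E\,(J_1+2J_2)$ in units of ${\rm GeV^2\,m^{-2}\,s^{-1}\,sr^{-1}}$.

\begin{table}[!h]
\begin{center}
\begin{tabular}{c|ccccc}
$E$ [GeV] & 100 & 200 & 300 & 500 & 800\\ \hline
$J_1$ & 0.341 & 0.328 & 0.289 & 0.201 & 0.099\\
$J_2$ & 0.205 & 0.089 & 0.025 & 0 & 0\\ \hline
$E^3\Phi$, \eq{flux} & 14.3 & 19.3 & 19.4 & 19.2 & 15.1\\
$E^3\Phi_{\rm src}$, \eq{AMSfit} & 15.3 & 18.6 & 19.6 & 19.1 & 16.2\\ \hline
$\Phi/\Phi_{h\to\infty}$ & 0.54 & 0.64 & 0.69 & 0.77 & 0.86
\end{tabular}
\end{center}
\caption{The benchmark flux and the AMS-02 source term, in
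${\rm GeV^2\,m^{-2}\,s^{-1}\,sr^{-1}}$. The integrals $J_i$ are evaluated to
about 1\%. The last row compares with ordinary decay at the same local rate, for
which $J_i=N(E/E_i)$.}
\label{tab:flux}
\end{table}

As shown in Table~\ref{tab:flux}, the flux agrees with \eq{AMSfit} to about 7\%
from 100 to 800~GeV. We chose $m$, $m'$ and $f_{1,2}\Gamma_\odot$ for this
agreement, and did not fit the binned data. Below 100~GeV the flux falls short of
\eq{AMSfit}, and the comparison depends on the secondary background. The last row
shows that confining the decay to the disk costs less than a factor of two in
positrons.

\medskip
\noindent\underline{\bf Halo and extragalactic gamma rays:}~
the local $e^\pm$ power is
\dis{
{\cal P}_\odot=0.35\,\rho_\odot\Gamma_\odot\,\frac{f_1E_1+f_2E_2}{m}
\approx8.4\times10^{-28}\gev\,{\rm cm^{-3}\,s^{-1}} .
}
The fields observed around nearby galaxies are a few tenths of a $\mu$G
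\cite{CGM}. Even for $B=1\mug$, Eqs.~(\ref{tails}) and (\ref{Gsun}) give
$\Gamma_1/\Gamma_\odot\approx1.0\times10^{-3}$. We take $\epsilon_h=10^{-3}$.

The extragalactic signal comes mostly from regions which reach the resonance,
namely galactic disks and cluster cores. Their share of the DM can only be
estimated. For the Milky Way, Eqs.~(\ref{Bprofile}) and (\ref{colsum}) give
\dis{
\int\!dV\rho\,\frac{\langle\Gamma_1\rangle}{\Gamma_\odot}
\approx4.3\kpc\int\!2\pi R\,dR\,\rho(R)P(R)\approx2\times10^{10}M_\odot ,
}
or 2\% of the halo mass. If a quarter of all DM is in similar halos, they
contribute 0.005 to $\epsilon_{\rm EG}$. In the Coma cluster, the field is
4--5~$\mu$G at the center and falls below $B_r/2$ outside the core \cite{Coma}.
The core holds about a tenth of the mass, with a mean rate of about
$\Gamma_\odot/2$. If a tenth of all DM is in clusters as magnetized as Coma, they
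contribute another 0.005. We therefore take $\epsilon_{\rm EG}=10^{-2}$.

The mean suppression in \eq{Iiso} is then
\dis{\label{epsbar}
\bar\epsilon\equiv
\frac{\epsilon_hD_h+\epsilon_{\rm EG}D_{\rm EG}}{D_h+D_{\rm EG}}
\approx4.2\times10^{-3},
}
and $I_{\rm iso}\approx1.8\times10^{-8}\inten$. This is under 2\% of
$I_{\rm IGRB}$, although we have not subtracted the synchrotron losses, which are
large at $B\approx B_r$. Ordinary DM decaying into $\mu^+\mu^-$ gives the same
energy flux if its lifetime is
\dis{\label{taueq}
\tau_{\rm eq}=\frac{0.35\rho_\odot}{\bar\epsilon\,{\cal P}_\odot}
\approx4\times10^{28}~{\rm s}\left[\frac{4.2\times10^{-3}}{\bar\epsilon}\right].
}
This is near the top of the range in \eq{BHlimit}, and it stays above $10^{28}$~s
if our estimate of $\bar\epsilon$ is too low by up to a factor of about four. It
is 25 times the lifetime found in Ref.~\cite{Lv}. By the last row of
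Table~\ref{tab:flux}, ordinary decay into our final states needs at least 0.54
times our local rate. At fixed positron flux, thus, the isotropic emission is
reduced by a factor of at least $0.54/\bar\epsilon\approx130$.

\medskip
\noindent\underline{\bf Gamma rays from the disk:}~
the $e^\pm$ injected in the layer of \eq{Gauss} also radiate. At Galactic
latitude $b_G$, their energy flux is at most
\dis{\label{Idisk}
I_{\rm disk}=\frac{{\cal P}_\odot\sqrt\pi\,h}{8\pi|\sin b_G|}
\approx\frac{1.8\times10^{-7}}{|\sin b_G|}\inten .
}
Some emission of this kind must accompany the observed positrons \cite{Pohl}. We
now show that ours is close to the minimum.

Consider any plane-parallel source $q\ge0$, with column
$\hat q(E')=\int dz\,q$ and power per unit area $W=\int dE'E'\hat q(E')$. Since
$e^{-z^2/\lambda^2}\le1$, \eq{Green} gives
\dis{\label{thin}
b(E)\,n(E)\le\int_E^\infty\!dE'\,\frac{\hat q(E')}{\sqrt\pi\,\lambda(E,E')} .
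}
Absorbing boundaries would only lower the left side. With $E=E'v^2$ and
$\xi=hE'^{1/4}/\ell$, we have
\dis{\label{kernel}
\frac{3\ell}{8}\int_0^{E'}\!\frac{E^{-1/4}\,dE}{\sqrt{\lambda^2+h^2}}
=\frac{3E'}{4}\int_0^1\!\frac{v\,dv}{\sqrt{1-(1-\xi^2)v}}
=E'\,\frac{2+\xi}{2(1+\xi)^2}.
}
We multiply \eq{thin} by $E^{-1/4}$, integrate over $E$, and use \eq{kernel} with
$h=0$. This yields the sum rule
\dis{\label{floor}
W\ge W_{\min}\equiv\frac{3\sqrt\pi\,\ell}{8}\int_0^\infty\!dE\,E^{-1/4}\,b(E)\,n(E),
}
with equality for an infinitely thin source.

For our source, \eq{thin} becomes an equality when $\lambda$ is replaced by
$\sqrt{\lambda^2+h^2}$. By \eq{kernel}, $W_{\min}/W$ is then the energy-weighted
mean of $(2+\xi)/[2(1+\xi)^2]$. This function decreases with $\xi$, and
$E'\le2\tev$ implies $\xi\lesssim0.70$, where it exceeds 0.46. Therefore
\dis{\label{optimal}
W<2.2\,W_{\min}.
}
In this propagation model, no plane-parallel source of $e^\pm$ pairs, whether DM
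or astrophysical, can produce our positron flux with less than $1/2.2$ of our
power.

The emission in \eq{Idisk} is not isotropic. It is the inverse Compton light of a
part of the locally measured $e^\pm$ population, and so belongs to the Galactic
foreground which is fitted and subtracted in Ref.~\cite{IGRB}. For this reason we
did not include it in \eq{taueq}. If it is counted in full, the flux toward the
poles is still more than ten times below that of ordinary decay, but
$\tau_{\rm eq}$ falls to about $4\times10^{27}$~s. Our comparison with
\eq{BHlimit} thus relies on this separation, and it uses total energy fluxes. A
spectral and template analysis of the Fermi-LAT data, which we have not done, is
needed to turn it into a confidence level.

\section{Conclusion}
\label{sec:conclusion}

A thermal WIMP which decays at a universal rate, as in Ref.~\cite{CKS}, produces
too many isotropic gamma rays when it explains the positron excess. We have shown
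that a Zeeman level crossing with an unstable partner can confine the decay to
regions with $B\approx B_r$. In the Milky Way, this is a layer about 1~kpc in
half-thickness. The benchmark model has the correct relic density and reproduces
the AMS-02 source term between 100 and 800~GeV. Its halo and extragalactic
emission is estimated to be about a hundred times weaker than for ordinary decay.
Its disk power is within a factor of 2.2 of the minimum for a plane-parallel
source.

The small parameters $y$, $\theta$ and $\Delta$ are protected by symmetries, but
we have not derived their values. In particular, the closeness of $B_r$ to the
local field is an input.

The scenario can be tested outside cosmic-ray physics. Since
$\Gamma_2=2\mu_\chi B_r(\Gamma_2/\Delta)$, \eq{Neff} can be written as
\dis{
\Delta N_{\rm eff}\approx0.05
\left[\frac{\Delta/\Gamma_2}{10}\right]^{1/2}
\left[\frac{6\mug}{B_r}\right]^{1/2}
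\left[\frac{2\times10^{-7}\gev^{-1}}{\mu_\chi}\right]^{1/2},
}
while the nuclear recoil rate grows as $\mu_\chi^2$. A narrow resonance at the
Galactic field strength therefore cannot hide from both probes. The benchmark
predicts $\Delta N_{\rm eff}\approx0.05$, and of order ten dipole scattering
events in a xenon exposure of 100 tonne-years.

\end{document}
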